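\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\De}{\Delta}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\ft}{\mathfrak t}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Toric manifolds with given cohomology]{Toric symplectic manifolds with given cohomology: finiteness and mass linear functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

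\begin{abstract}
Borisov and McDuff proved that only finitely many toric symplectic manifolds share a given integral cohomology ring, symplectic class, and first two Chern classes. McDuff left open whether the Chern classes are needed. We show that they are not: the ring and the symplectic class determine the moment polytope up to finitely many possibilities. The number of possibilities is bounded by a polynomial in one cohomological invariant.

We then find all the possibilities for the product of a toric manifold with a large sphere. They are the bundles over the sphere defined by mass linear functions with integer coefficients, and their number grows at a rate given by the dimension of a space of such functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of main results}\label{ss:main}

This paper asks how much of a toric symplectic manifold $(M,\om,T)$ can be recovered from the pair $\bigl(H^*(M;\Z),[\om]\bigr)$. The corresponding question for the ring alone was raised by Masuda and Suh \cite{MS}. Fu, Gong, Ivanov and Li \cite{FGIL} recently showed that the ring does not determine the homotopy type. Pabiniak and Tolman \cite{PT} asked whether the pair determines the symplectomorphism type, and proved this for a family of Bott manifolds.

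The best general result is a theorem of Borisov and McDuff \cite[Theorem~1.2]{Mc}, which extends the $4$-dimensional work of Karshon, Kessler and Pinsonnault \cite{KKP}. It says that there are finitely many toric manifolds with given ring, symplectic class, and Chern classes $c_1,c_2$. McDuff observed that the Chern classes can be omitted when $[\om]$ is integral, and left the general case open \cite[Remark~1.3(iii)]{Mc}. Our main result is that they can always be omitted.

Our second result uses the mass linear functions of McDuff and Tolman \cite{MT1,MT2}, who study a polytope through the way its volume and center of mass change when its facets are moved. We first recall their setting.

Let $\ft$ be an $n$-dimensional real vector space with lattice $\ft_\Z$. We write polytopes as
\[
\De=\De(\ka)=\bigcap_{i=1}^N\{x\in\ft^*\mid\langle\eta_i,x\rangle\le\ka_i\},
\]
with facets $F_i$, primitive {\bf outward conormals} $\eta_i\in\ft_\Z$, and {\bf support numbers} $\ka_i\in\R$. All our polytopes are {\bf smooth}: the conormals at each vertex are a basis of $\ft_\Z$. Two polytopes are {\bf equivalent} if they differ by a lattice isomorphism and a translation. By Delzant's theorem \cite{De}, equivalence classes correspond to toric symplectic manifolds $(M_\De,\om_\De)$, up to equivariant symplectomorphism and reparametrization of the torus.

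Let $V=V_\De(\ka)$ be the volume of $\De(\ka)$, normalized by the dual lattice $\ft^*_\Z$, and let $c_\De(\ka)$ be its center of mass. An element $H\in\ft$ is {\bf mass linear} on $\De$ if there are constants $\ga_i$, its {\bf coefficients}, such that
\[
\langle H,c_\De(\ka')\rangle=\sum\ga_i\ka_i'\qquad\text{for all $\ka'$ near $\ka$.}
\]
We write $d(\De)$ for the dimension of the space of mass linear functions, and $\La(\De)$ for the group of those with integer coefficients.

We say that $\De$ and $\De'$ are {\bf cohomologous} if some graded ring isomorphism $H^*(M_{\De'};\Z)\to H^*(M_\De;\Z)$ takes $[\om_{\De'}]$ to $[\om_\De]$. They then have the same dimension and the same number of facets.

The volume can be regarded as a polynomial on $H^2(M_\De;\R)$, and the formula
\begin{equation}\label{eq:norm}
\|\al\|^2=-\p_\al^2\log V\quad\text{at the point }[\om_\De]
\end{equation}
defines a Euclidean norm on this space; see \S\ref{ss:review}. Let $\si(\De)$ be the smallest norm of a nonzero integral class, and put
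\[
\theta(\De)=\max\Bigl\{2,\ \frac1{\si(\De)\,V^{1/n}}\Bigr\}.
\]
This number depends only on the ring and the symplectic class.

\begin{thm}\label{thm:fin}
For all $n$ and $N$ there is a constant $e=e(n,N)$ with the following property. If $\De$ is a smooth $n$-dimensional polytope with $N$ facets, then the smooth polytopes cohomologous to $\De$ lie in at most $\theta(\De)^{e}$ equivalence classes.
\end{thm}

\begin{cor}\label{cor:fin}
Let $R$ be a graded ring and let $w\in R^2\otimes\R$. There are only finitely many toric symplectic manifolds $(M,\om,T)$ that admit a graded ring isomorphism $H^*(M;\Z)\to R$ taking $[\om]$ to $w$.
\end{cor}

Thus symplectic cohomological rigidity holds up to finite ambiguity in every dimension. Theorem~\ref{thm:fin} also bounds the number of toric structures on a given closed symplectic manifold.

The bound has to depend on $[\om]$, as the Hirzebruch surfaces show. Our second result explains this dependence for the products $M_\De\times S^2$. Given $H\in\ft_\Z$ and a number $\la>\max_{x\in\De}\langle H,x-c_\De\rangle$, define
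\[
\De_{H,\la}=\bigl\{(x,s)\in\ft^*\oplus\R\mid x\in\De,\ \ 0\le s\le\la-\langle H,x-c_\De\rangle\bigr\}.
\]
This is the moment polytope of a toric bundle over $S^2$ with fiber $M_\De$. For $H=0$ it is the product $\De\times[0,\la]$.

\begin{thm}\label{thm:prod}
Let $\De$ be a smooth $n$-dimensional polytope, and let $\De^1,\dots,\De^k$ represent the equivalence classes of polytopes cohomologous to $\De$. Assume that
\[
\la>\la_0:=\frac{(n+1)^{n+1}}{\si(\De)^{n+1}\,V_\De}.
\]
\begin{itemize}
\item[(i)] A smooth polytope is cohomologous to $\De\times[0,\la]$ if and only if it is equivalent to $\De^j_{H,\la}$ for some $j$ and some $H\in\La(\De^j)$.
\item[(ii)] Let $d=\max_j d(\De^j)$. As $\la\to\infty$, the number of equivalence classes of such polytopes lies between two positive constant multiples of $\la^d$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:prod}
Give $S^2$ area $\la>\la_0$. If $d=0$, then every toric structure on the symplectic manifold $M_\De\times S^2$ is a product. This applies, for example, to every polygon $\De$ with at least five edges.
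\end{cor}

The last claim holds because each $\De^j$ is then also a polygon with at least five edges, and so has no nonzero mass linear function \cite[Theorem~1.3]{MT1}. More generally, for $n\le4$ the classification in \cite{MT1,MT2} describes the pairs $(\De^j,H)$ that can occur.

\begin{rmk}\rm
(i) The use of the Hodge index theorem to bound the classes $x_i$ dual to the facets comes from the proof of Borisov and McDuff. They obtain their bound from the identities $\sum x_i=c_1$ and $\sum x_i^2=c_1^2-2c_2$. We have no information about these sums, and work instead with the pencils of \S\ref{ss:pencil}.

(ii) The ``if'' part of Theorem~\ref{thm:prod}(i) is an integral form of one direction of \cite[Theorem~1.14]{Mc}. The converse in that theorem assumes that the manifold is a bundle over $S^2$ and that the isomorphism respects the fibration. Here both facts are conclusions. Toric structures on manifolds with $b_2=2$ were studied by Fanoe \cite{Fa}.
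\end{rmk}

The following example shows that integer coefficients are needed in Corollary~\ref{cor:fin}.

\begin{example}\rm
For a positive integer $j$, consider the polytope
\[
\{(x,y,s)\in\R^3\mid x,y\ge0,\ \ 0\le s\le u,\ \ x+y\le h+j^3s\}.
\]
Its volume is $(a^3-b^3)/6$, where $a=(h+j^3u)/j$ and $b=h/j$ are rational coordinates on $H^2$. Take $h=j$ and $u=j^{-2}$, so that $(a,b)=(2,1)$. By the argument of Lemma~\ref{le:ring}, the resulting manifolds all have the same rational cohomology ring and symplectic class. The polytopes are pairwise inequivalent, since their two triangular facets have edges of lattice lengths $j$ and $2j$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:fin}}\label{ss:proof}

Here we assemble the proof from the propositions of \S\ref{s:vol} and \S\ref{s:bound}.

Fix $\theta\ge2$. We call a quantity {\bf controlled} if it is at most $\theta^e$, where $e$ depends only on $n$ and $N$. Constants that depend only on $n$ and $N$ are controlled, and so are sums and products of boundedly many controlled quantities. Let $|\cdot|_\De$ be the norm on $\ft^*$ whose unit ball is the difference body $\De-\De$.

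\begin{defn}
A smooth polytope $\De$ is {\bf $\theta$-thick} if it has volume $1$ and $|m|_\De\ge1/(n\theta)$ for every nonzero $m\in\ft^*_\Z$.
\end{defn}

Dilating $\De$ by $s$ multiplies $[\om_\De]$ by $s$, the volume by $s^n$, and the norm \eqref{eq:norm} by $1/s$. We may therefore assume that $V_\De=1$. Put $\theta=\theta(\De)$, so that $\si(\De)\ge1/\theta$. Let $\De'$ be cohomologous to $\De$ by an isomorphism $\phi$. By Lemma~\ref{le:ring}, $\phi$ preserves volumes and norms.

\medskip
\noindent{\bf Step 1:} {\it The polytope $\De'$ is $\theta$-thick.}

\smallskip
\noindent{\it Proof.} Proposition~\ref{prop:pencil} associates to each nonzero lattice vector $m$ a nonzero integral class of norm at most $n|m|_{\De'}$. Hence $n|m|_{\De'}\ge\si(\De)\ge1/\theta$.

\medskip
\noindent{\bf Step 2:} {\it In a suitable lattice basis, the conormals of $\De'$ have controlled length.}

\smallskip
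\noindent{\it Proof.} By Lemma~\ref{le:position}, we can place $\De'$ between two balls of controlled size about its center of mass. The claim is then Proposition~\ref{prop:conormal}. This step uses both smoothness and the bound on the number of facets.

\medskip
\noindent{\bf Step 3:} {\it The classes $x_1',\dots,x_N'$ dual to the facets of $\De'$ have controlled norm.}

\smallskip
\noindent{\it Proof.} This is Proposition~\ref{prop:class}.

\medskip
\noindent{\bf Step 4:} {\it Counting.}

\smallskip
\noindent{\it Proof.} The lattice $H^2(M_\De;\Z)$ has rank $N-n$, and its points are at distance at least $1/\theta$ from one another. A ball of radius $X$ therefore contains at most $(1+2X\theta)^{N-n}$ of them. By Step 3, the number of possible tuples $\bigl(\phi(x_1'),\dots,\phi(x_N')\bigr)$ is controlled. By Lemma~\ref{le:recover}, this tuple and $[\om_\De]$ determine $\De'$ up to equivalence. \qed

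\subsection{Questions and comments}

The proof uses only the lattice $H^2(M;\Z)$, its norm, the point $[\om]$, and the number $V$. The exponent $e(n,N)$ that it gives is very large. Theorem~\ref{thm:prod} suggests that the true rate of growth is governed by mass linear functions.

\begin{quest}
Suppose that the number of polytopes cohomologous to $\De(\ka)$ is unbounded as $\ka$ varies with fixed normal fan. Must one of the corresponding manifolds admit a toric fibration whose generic fiber has a nonzero mass linear function?
\end{quest}

Our results concern cohomology. They do not decide which of the bundles in Theorem~\ref{thm:prod} are symplectomorphic to the product. By \cite[Lemma~1.6]{Mc}, the bundle defined by $H$ on $\De$ is symplectomorphic to the product for large $\la$ if the circle generated by $H$ contracts in the Hamiltonian group. We also do not settle the following question, in which the symplectic class is forgotten.

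\begin{quest}
In arbitrary dimension, do the projective toric manifolds with a given integral cohomology ring have finitely many diffeomorphism types?
\end{quest}

\noindent{\bf Organization of the paper.} Section~\ref{s:vol} collects the properties of the volume function and proves the estimate for pencils. Section~\ref{s:bound} bounds thick polytopes, completing the proof of Theorem~\ref{thm:fin}. Theorem~\ref{thm:prod} is proved in \S\ref{s:prod}. The last section gives two more applications of the estimates.

\section{The volume function}\label{s:vol}

\subsection{Review of basic results}\label{ss:review}

Write $M=M_\De$ and $\om=\om_\De$, and let $x_i\in H^2(M;\Z)$ be dual to the preimage of $F_i$. We normalize $\om$ so that the sphere over an edge has area equal to the lattice length of that edge. Put $V_i=\p V/\p\ka_i$ and $V_{ij}=\p^2V/\p\ka_i\p\ka_j$. The following facts are standard; see \cite[Chapter~5]{Fu} and \cite{Ti}.

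\begin{prop}\label{prop:std}
Let $\De$ be a smooth polytope.
\begin{itemize}
\item[(i)] The ring $H^*(M;\Z)$ is torsion free and is generated by the $x_i$. If $F_i\cap F_j=\emptyset$, then $x_ix_j=0$. The kernel of the map $\Z^N\to H^2(M;\Z)$ given by the $x_i$ consists of the vectors $(\langle\eta_i,m\rangle)_i$ with $m\in\ft^*_\Z$.
\item[(ii)] We have $[\om]=\sum\ka_ix_i$ and $V(\ka)=\frac1{n!}\int_M(\sum\ka_ix_i)^n$.
\item[(iii)] The number $V_i$ is the lattice volume of $F_i$. For $i\ne j$, the number $V_{ij}$ is the lattice volume of $F_i\cap F_j$; it is positive if these facets meet and zero otherwise.
\item[(iv)] {\rm(Hodge index theorem.)} If $\al_0\in H^2(M;\R)$ is nonzero and $\int\al_0\om^{n-1}=0$, then $\int\al_0^2\om^{n-2}<0$.
\end{itemize}
\end{prop}

By (ii), we may regard $V$ as the polynomial $\al\mapsto\frac1{n!}\int\al^n$ on $H^2(M;\R)$. Write $\al=s[\om]+\al_0$ with $\int\al_0\om^{n-1}=0$. Then
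\begin{equation}\label{eq:norm2}
\|\al\|^2=\Bigl(\frac{\p_\al V}{V}\Bigr)^2-\frac{\p_\al^2V}{V}
=ns^2-n(n-1)\frac{\int\al_0^2\om^{n-2}}{\int\om^n}.
\end{equation}
By (iv), this quadratic form is positive definite. When $n=1$ we have $\al_0=0$, and the last term is omitted.

\begin{lemma}\label{le:ring}
Two smooth polytopes are cohomologous if and only if there is an isomorphism of their lattices $H^2(\,\cdot\,;\Z)$ that preserves the polynomial $V$ and the symplectic class.
\end{lemma}

\begin{proof}
A ring isomorphism preserves the fundamental class up to sign. If it preserves $[\om]$, the sign is positive because $\int\om^n>0$. Hence it preserves $V$.

Conversely, $H^*(M;\Z)$ is a torsion free quotient of the symmetric algebra on $H^2(M;\Z)$. By Poincar\'e duality, an element $f$ of degree $k$ maps to zero if and only if $\int fg=0$ for all $g$ of degree $n-k$. These integrals are determined by $V$.
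\end{proof}

\begin{lemma}\label{le:recover}
The polytope $\De$ is determined up to equivalence by the group $H^2(M;\Z)$, its elements $x_1,\dots,x_N$, and the class $[\om]$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:std}, the map $x\mapsto(\ka_i-\langle\eta_i,x\rangle)_i$ identifies $\De$ with
\[
\Bigl\{\ell\in\R^N\ \Big|\ \ell_i\ge0\ \text{ for all } i,\quad\sum\ell_ix_i=[\om]\Bigr\}.
\]
Its linear part identifies $\ft^*_\Z$ with the kernel of $\Z^N\to H^2(M;\Z)$.
\end{proof}

The first claim of the next lemma is \cite[Lemma~2.6]{MT1}.

\begin{lemma}\label{le:lattice}
If $H$ is mass linear with coefficients $\ga_i$, then $H=\sum\ga_i\eta_i$. The group $\La(\De)$ is contained in $\ft_\Z$, and is a lattice of rank $d(\De)$.
\end{lemma}

\begin{proof}
Translating $\De$ by $\xi$ adds $\xi$ to $c_\De$ and $\langle\eta_i,\xi\rangle$ to $\ka_i$. This gives the first claim. It follows that mass linear functions correspond bijectively to the solutions $\ga\in\R^N$ of the polynomial identity
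\[
\sum_i\ga_i\int_{\De(\ka)}\bigl(\ka_i-\langle\eta_i,x\rangle\bigr)\,dx\equiv0.
\]
The vertices of $\De(\ka)$ are integral linear functions of $\ka$. By triangulating, we see that these integrals are polynomials with rational coefficients. The solution space is therefore spanned by its integer points.
\end{proof}

\subsection{Pencils}\label{ss:pencil}

Given a nonzero vector $m\in\ft^*_\Z$, let $I_+$ and $I_-$ be the sets of indices $i$ for which $\langle\eta_i,m\rangle$ is positive and negative, respectively. Both are nonempty, because $\De$ is bounded. By Proposition~\ref{prop:std}(i), the two sums
\begin{equation}\label{eq:Dm}
D_m:=\sum_{i\in I_+}\langle\eta_i,m\rangle\,x_i=\sum_{j\in I_-}|\langle\eta_j,m\rangle|\,x_j
\end{equation}
are equal. Geometrically, $D_m$ is the class of the pencil of hypersurfaces on which the character defined by $m$ is constant. The next result says that if $\De$ is long in the direction $m$, then this class is short.

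\begin{prop}\label{prop:pencil}
For every nonzero $m\in\ft^*_\Z$ the following hold.
\begin{itemize}
\item[(i)] $\p_{D_m}^2V\ge0$, with equality only if $F_i\cap F_j=\emptyset$ for all $i\in I_+$ and $j\in I_-$.
\item[(ii)] $0<\|D_m\|\le\p_{D_m}V/V\le n\,|m|_\De$.
\end{itemize}
\end{prop}

\begin{proof}
Differentiate $V$ once along each of the two expressions in \eqref{eq:Dm}. This gives
\[
\p^2_{D_m}V=\sum_{i\in I_+}\sum_{j\in I_-}\langle\eta_i,m\rangle\,|\langle\eta_j,m\rangle|\,V_{ij}.
\]
Since $I_+$ and $I_-$ are disjoint, (i) follows from Proposition~\ref{prop:std}(iii).

Next, $\p_{D_m}V=\sum_{i\in I_+}\langle\eta_i,m\rangle V_i$ is positive, so $D_m\ne0$. By (i) and \eqref{eq:norm2}, we have $\|D_m\|\le\p_{D_m}V/V$.

Finally, write $m=|m|_\De\,(y-z)$ with $y,z\in\De$. Then
\[
\langle\eta_i,m\rangle\le|m|_\De\bigl(\ka_i-\langle\eta_i,z\rangle\bigr),
\]
and the right side is nonnegative for every $i$. Decomposing $\De$ into cones with apex $z$ shows that $\sum_i(\ka_i-\langle\eta_i,z\rangle)V_i=nV$. Hence $\p_{D_m}V\le n|m|_\De V$.
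\end{proof}

\section{Bounds for thick polytopes}\label{s:bound}

Throughout this section $\De$ is a $\theta$-thick polytope of dimension $n$ with $N$ facets. Once a lattice basis is chosen, $|\cdot|$ denotes the Euclidean norm and $B(r)$ the Euclidean ball of radius $r$ about the origin.

\subsection{Position}

We begin by choosing coordinates. The argument is a standard one from the geometry of numbers.

\begin{lemma}\label{le:position}
Translate $\De$ so that $c_\De=0$. There is a basis of $\ft^*_\Z$ in which $B(r)\subset\De\subset B(R)$, where $1/r$ and $R\ge1$ are controlled.
\end{lemma}

\begin{proof}
Let $K=\De-\De$. A convex body with center of mass at the origin satisfies $-\De\subset n\De$. Therefore
\[
\De\subset K\subset(n+1)\De,\qquad 1\le\vol K\le(n+1)^n.
\]
Let $\mu_1\le\dots\le\mu_n$ be the successive minima of the norm $|\cdot|_\De$ on $\ft^*_\Z$. By thickness, $\mu_1\ge1/(n\theta)$. Minkowski's second theorem gives $\mu_1\cdots\mu_n\vol K\le2^n$, and so $\mu_n\le2^n(n\theta)^{n-1}$.

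The lattice has a basis of vectors with $|\cdot|_\De$-norm at most $n\mu_n$; see \cite[Chapters~V and~VIII]{Ca}. In this basis $K$ contains $B(r_0)$, where $r_0=1/(n^{3/2}\mu_n)$. Thus we may take $r=r_0/(n+1)$.

If $x\in K$ is nonzero, then $K$ contains the cone with apex $x$ over $B(r_0)\cap x^\perp$. Since $\vol K\le(n+1)^n$, the product $|x|\,r_0^{n-1}$ is bounded in terms of $n$. Hence $|x|$ is controlled.
\end{proof}

We use these coordinates for the rest of the section, together with the dual coordinates on $\ft$.

\subsection{Conormals}

A polytope between two fixed balls can have very long conormals, even if it is smooth. We now show that this requires many facets. The argument resembles the classical proof that $1$ is a sum of $k$ unit fractions in only finitely many ways.

\begin{prop}\label{prop:conormal}
The lengths $|\eta_i|$ are controlled.
\end{prop}

For a vertex $v$, let $I(v)$ be the set of facets containing $v$, and let $C_v\subset\ft$ be the cone spanned by the $\eta_i$ with $i\in I(v)$. These cones cover $\ft$ and have disjoint interiors. There are at most $2^N$ of them. We need two estimates for their sizes.

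\begin{lemma}\label{le:upper}
For each vertex $v$,
\[
\vol\bigl(C_v\cap B(1/R)\bigr)\le\frac{1}{n!\,r^n\prod_{i\in I(v)}|\eta_i|}.
\]
\end{lemma}

\begin{proof}
The polar polytope $\De^\circ=\{\eta\mid\langle\eta,x\rangle\le1\text{ for all }x\in\De\}$ contains $B(1/R)$. Its intersection with $C_v$ is the simplex with vertices $0$ and $\eta_i/\ka_i$, $i\in I(v)$. By smoothness, this simplex has volume $1/(n!\prod_{i\in I(v)}\ka_i)$. Since $B(r)\subset\De$, we have $\ka_i\ge r|\eta_i|$.
\end{proof}

\begin{lemma}\label{le:lower}
Let $S$ be a proper, possibly empty, subset of the vertices. Suppose that $b\ge1$ and that $|\eta_i|\le b$ whenever $i\in I(w)$ and $w\in S$. Put $b'=b^{(n-1)^2}$. Then some vertex $v\notin S$ satisfies
\[
\vol\bigl(C_v\cap B(1/R)\bigr)\ge\frac{1}{2^N\,n!\,(Rb')^n}.
\]
\end{lemma}

\begin{proof}
Consider the arrangement formed by the coordinate hyperplanes and the hyperplanes spanned by the facets of the cones $C_w$, $w\in S$. Each of these hyperplanes is orthogonal to a nonzero integer vector of length at most $b^{n-1}$, by Hadamard's inequality.

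Every open chamber of the arrangement is either contained in or disjoint from each $C_w$, $w\in S$. These cones do not cover $\ft$, so some chamber $U$ is disjoint from all of them.

The closure of $U$ is a pointed cone of dimension $n$. Each of its edges lies in $n-1$ independent hyperplanes of the arrangement, and so is spanned by an integer vector of length at most $b'$. Choose $n$ linearly independent such vectors $u_1,\dots,u_n$.

The simplex with vertices $0$ and $u_k/(Rb')$ lies in $\overline U\cap B(1/R)$. Its volume is at least $1/(n!(Rb')^n)$, and its interior is covered by the cones $C_v$ with $v\notin S$. One of these cones contains at least a fraction $2^{-N}$ of it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conormal}]
Let $S$ and $b$ be as in Lemma~\ref{le:lower}. The two lemmas give a vertex $v\notin S$ with
\[
\prod_{i\in I(v)}|\eta_i|\le2^N\Bigl(\frac{R\,b^{(n-1)^2}}{r}\Bigr)^n.
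\]
Every factor on the left is at least $1$. Hence, if $b$ is controlled, so are the conormals at $v$.

Start with $S=\emptyset$ and $b=1$, and add vertices to $S$ one at a time in this way. After at most $2^N$ steps $S$ contains every vertex. Since the number of steps is bounded in terms of $N$, the final value of $b$ is controlled.
\end{proof}

\subsection{The classes of the facets}

\begin{prop}\label{prop:class}
The norms $\|x_i\|$ are controlled.
\end{prop}

\begin{proof}
Since $V=1$, equation \eqref{eq:norm2} gives $\|x_i\|^2=V_i^2-V_{ii}$.

The lattice volume of a face is at most its Euclidean volume, because a sublattice of $\Z^n$ has covolume at least $1$ in its span. Since $\De\subset B(R)$, Proposition~\ref{prop:std}(iii) shows that $V_i$ is controlled, and so is $V_{ik}$ for $k\ne i$.

Choose a vertex of $F_i$. Let $m\in\ft^*_\Z$ be the vector dual to $\eta_i$ in the basis of conormals at that vertex. By Cramer's rule and Proposition~\ref{prop:conormal}, $|m|$ is controlled. The relation $\sum_k\langle\eta_k,m\rangle x_k=0$ gives
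\[
V_{ii}=-\sum_{k\ne i}\langle\eta_k,m\rangle\,V_{ik}.
\]
Hence $|V_{ii}|$ is controlled.
\end{proof}

\section{Products with a large sphere}\label{s:prod}

In this section we prove Theorem~\ref{thm:prod}. The center of mass of a fiber can be read off from the volume function of a bundle, and this is how mass linear functions enter. The main task is to show that the polytopes in question are bundles.

\subsection{Bundles over the sphere}

Let $\De'\subset\ft^*$ be a smooth polytope with support numbers $\ka$, and let $H\in\ft_\Z$. Consider
\begin{equation}\label{eq:P}
P=\bigl\{(x,s)\mid x\in\De',\ \ -a\le s\le b-\langle H,x\rangle\bigr\},
\end{equation}
where $a+b-\langle H,x\rangle>0$ on $\De'$. This is a smooth polytope with conormals $(\eta_i,0)$, $(0,-1)$, $(H,1)$ and support numbers $\ka,a,b$. We call the last two facets the {\bf bottom} and the {\bf top}. Integrating the height over $\De'$ gives
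\begin{equation}\label{eq:key}
V_P(\ka,a,b)=V_{\De'}(\ka)\,\bigl(a+b-\langle H,c_{\De'}(\ka)\rangle\bigr).
\end{equation}
Up to translation, $P=\De'_{H,\la}$, where $\la$ is the second factor in \eqref{eq:key}.

By Proposition~\ref{prop:std}(i), $H^2(M_P;\Z)$ is the group of integer vectors $(\ka,a,b)$ modulo the vectors
\begin{equation}\label{eq:rel}
\bigl((\langle\eta_i,m\rangle)_i,\ -l,\ \langle H,m\rangle+l\bigr),\qquad m\in\ft^*_\Z,\ l\in\Z.
\end{equation}
The top and the bottom have the same class $\tau$. It is primitive, because it takes the value $1$ on the sphere over a vertical edge. The map $(\ka,a,b)\mapsto\ka$ induces an isomorphism
\begin{equation}\label{eq:quot}
H^2(M_P;\Z)/\Z\tau\cong H^2(M_{\De'};\Z).
\end{equation}

For the product $\De\times[0,\la]$ we write the lattice as $H^2(M_\De;\Z)\oplus\Z t$, where $t^2=0$. The symplectic class is $[\om_\De]+\la t$, and the volume polynomial takes the value $jV_\De(\al)$ on $\al+jt$. Taking logarithms gives
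\begin{equation}\label{eq:prodnorm}
\|\al+jt\|^2=\|\al\|^2+j^2/\la^2.
\end{equation}

\begin{lemma}\label{le:if}
If $\De'$ is cohomologous to $\De$ and $H\in\La(\De')$, then $\De'_{H,\la}$ is cohomologous to $\De\times[0,\la]$ whenever it is defined.
\end{lemma}

\begin{proof}
Let $\ga_i\in\Z$ be the coefficients of $H$. Consider the surjection
\[
(\ka,a,b)\mapsto\Bigl(\sum\ka_ix_i,\ a+b-\sum\ga_i\ka_i\Bigr)\in H^2(M_{\De'};\Z)\oplus\Z.
\]
Since $H=\sum\ga_i\eta_i$ by Lemma~\ref{le:lattice}, its kernel consists of the vectors \eqref{eq:rel}. It therefore identifies the lattice of $\De'_{H,\la}$ with that of $\De'\times[0,\la]$. By \eqref{eq:key}, it preserves the volume polynomial and the symplectic class. Now apply Lemma~\ref{le:ring}.
\end{proof}

\subsection{Recognizing a bundle}

\begin{prop}\label{prop:onlyif}
Suppose that $\la>\la_0$ and that a smooth polytope $P$ is cohomologous to $\De\times[0,\la]$. Then $P$ is equivalent to $\De'_{H,\la}$, where $\De'$ is cohomologous to $\De$ and $H\in\La(\De')$.
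\end{prop}

\begin{proof}
Identify $H^*(M_P;\Z)$ with $H^*(M_\De;\Z)\otimes\Z[t]/(t^2)$. In this proof, $\eta_i$, $F_i$ and $x_i$ refer to the facets of $P$.

\medskip
\noindent{\bf Step 1:} {\it There is a primitive lattice vector $m$ such that $D_m$ is a positive multiple of $t$.}

\smallskip
The polytope $P$ has dimension $n+1$ and volume $\la V_\De$. By the Brunn--Minkowski inequality, $\vol(P-P)\ge2^{n+1}\la V_\De$. Minkowski's first theorem then gives a nonzero lattice vector $m$, which we may take to be primitive, with
\[
|m|_P\le(\la V_\De)^{-1/(n+1)}.
\]
By Proposition~\ref{prop:pencil} and the choice of $\la_0$,
\[
\|D_m\|\le(n+1)\,|m|_P<\si(\De).
\]
Since $D_m$ is integral, \eqref{eq:prodnorm} forces $D_m=jt$ for some $j\in\Z$. Finally, $j>0$ because $jV_\De=\p_{D_m}V_P>0$.

\medskip
\noindent{\bf Step 2:} {\it Each of $I_+$ and $I_-$ has one element.}

\smallskip
We have $D_m^2=0$. By Proposition~\ref{prop:pencil}(i), no facet in $I_+$ meets a facet in $I_-$. If $i\in I_+$, the second expression in \eqref{eq:Dm} therefore gives $x_iD_m=0$, and so $x_it=0$.

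The only classes of degree two killed by $t$ are its multiples. Hence $x_ix_k=0$ for all $i,k\in I_+$. By Proposition~\ref{prop:std}(iii), the facets in $I_+$ are pairwise disjoint.

On the other hand, their union is the set of upper endpoints of the chords of $P$ parallel to $m$. It is compact, and projection along $m$ maps it bijectively onto a convex set. So it is connected, and $I_+$ has one element. The same argument applies to $I_-$.

\medskip
\noindent{\bf Step 3:} {\it The polytope $P$ has the form \eqref{eq:P}.}

\smallskip
Let $F_+$ and $F_-$ be the two facets found in Step 2, with conormals $\eta_\pm$. They are disjoint, and all other conormals vanish on $m$. The conormals at a vertex of $F_\pm$ form a lattice basis, and $m$ is primitive. Hence $\langle\eta_\pm,m\rangle=\pm1$.

We may therefore split the lattice so that $m=(0,1)$ and $\eta_-=(0,-1)$. Then $\eta_+=(H,1)$ for some lattice vector $H$, and the other conormals have last coordinate zero.

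Let $\De'$ be the convex set cut out by these other inequalities. The affine function $a+b-\langle H,x\rangle$ is positive somewhere on $\De'$. It cannot vanish on $\De'$, since $F_+\cap F_-=\emptyset$. So it is positive everywhere on $\De'$. Thus $\De'$ is identified with the facet $F_-$, and in particular is a smooth polytope. This proves the claim.

\medskip
\noindent{\bf Step 4:} {\it The polytope $\De'$ is cohomologous to $\De$, and $H\in\La(\De')$.}

\smallskip
We have $\tau=D_m=jt$ with $j>0$. Since $\tau$ is primitive, $\tau=t$. By \eqref{eq:quot}, dividing by $\Z t$ gives an isomorphism
\[
H^2(M_{\De'};\Z)\cong H^2(M_\De;\Z)
\]
that preserves the symplectic classes. The polynomial $\p_tV_P$ equals $V_{\De'}$ by \eqref{eq:key}, and equals $V_\De$ in the product coordinates. By Lemma~\ref{le:ring}, $\De'$ is cohomologous to $\De$.

Now compute the ratio $V_P/\p_tV_P$ in the same two ways. In the product coordinates it is the coefficient of $t$. This is a linear function that takes integer values on $H^2(M_P;\Z)$, and takes the value $\la$ on the symplectic class. By \eqref{eq:key}, the same ratio is
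\[
a+b-\langle H,c_{\De'}(\ka)\rangle.
\]
Hence $\langle H,c_{\De'}(\ka)\rangle$ is a linear function of $\ka$ with integer coefficients, and $P$ is a translate of $\De'_{H,\la}$.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
The list $\De^1,\dots,\De^k$ is finite by Theorem~\ref{thm:fin}. Part (i) follows from Lemma~\ref{le:if} and Proposition~\ref{prop:onlyif}.

For (ii), note that $\De^j_{H,\la}$ is defined precisely when $H$ lies in the interior of $\la(\De^j-c_{\De^j})^\circ$. The polar polytope is a bounded neighborhood of the origin. By Lemma~\ref{le:lattice}, the number of admissible $H\in\La(\De^j)$ is asymptotic to a positive multiple of $\la^{d(\De^j)}$.

It remains to check that a given polytope $P$ is equivalent to $\De^j_{H,\la}$ for a bounded number of pairs $(j,H)$. An equivalence picks out two facets of $P$ as the bottom and the top. There are at most $(N+2)^2$ ways to do this. It also identifies $\De^j$ with the bottom facet. The number of such identifications is at most the order of the group of self-equivalences of $\De^j$, which is finite.

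These choices determine $H$. Indeed, $\la-\langle H,x-c_{\De^j}\rangle$ is the restriction to the bottom facet of the lattice distance to the top facet.
\end{proof}

\section{Further results}\label{s:further}

Neither result in this section is used above.

\subsection{Varying the symplectic class}

Theorem~\ref{thm:fin} is locally uniform in $[\om]$. Fix a toric manifold $M$. Let $\Omega\subset H^2(M;\R)$ be the open set on which $V>0$ and the Hessian of $\log V$ is negative definite.

A {\bf marked} toric variety is a smooth projective toric variety $M'$ together with a graded ring isomorphism $\phi\colon H^*(M';\Z)\to H^*(M;\Z)$ that preserves fundamental classes. We consider these up to toric isomorphisms compatible with the markings. Each $\phi$ carries the K\"ahler cone of $M'$ to an open rational polyhedral cone in $\Omega$.

\begin{prop}
Every compact subset of $\Omega$ meets the K\"ahler cones of only finitely many marked toric varieties. Hence the set of marked toric varieties for which a given class is K\"ahler is locally constant away from a locally finite union of pieces of rational hyperplanes in $\Omega$.
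\end{prop}

\begin{proof}
On a compact subset of $\Omega$, the volume lies between two positive constants and the norms \eqref{eq:norm} are uniformly equivalent. Thus one value of $\theta$ serves for all its points. By Steps 1--3 of \S\ref{ss:proof}, the classes $\phi(x_i')$ lie in a fixed finite set.

The tuple of these classes determines the lattice and the conormals, as in Lemma~\ref{le:recover}. There are only finitely many fans with given conormals. The last claim follows by removing the boundaries of the K\"ahler cones.
\end{proof}

\subsection{The first eigenvalue}

Thickness can also be deduced from a spectral bound. The following result bears on Abreu's question \cite{Ab} of whether the spectrum determines the moment polytope. Its proof uses the test functions of Hersch, in the manner of Bourguignon, Li and Yau \cite{BLY}. We write $\la_1$ for the first positive eigenvalue of the Laplacian on functions.

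\begin{prop}
Fix $n$, $N$ and $\varepsilon>0$. Consider the smooth $n$-dimensional polytopes with at most $N$ facets for which $(M_\De,\om_\De)$ has an invariant compatible K\"ahler metric with $\la_1V^{1/n}\ge\varepsilon$. They have only finitely many normal fans, up to lattice isomorphism.
\end{prop}

\begin{proof}
Rescale so that $V=1$. In suitable action-angle coordinates $(x,\vartheta)$ on the open orbit, with $\vartheta\in\ft/\ft_\Z$, the metric is
\[
\sum u_{ij}\,dx_i\,dx_j+\sum u^{ij}\,d\vartheta_i\,d\vartheta_j
\]
for a convex function $u$ on the interior of $\De$; see \cite{Ab}. Given a nonzero $m\in\ft^*_\Z$, put $Y=2\pi\,\p_mu-y_0$ and $\Theta=2\pi\langle\vartheta,m\rangle$. Choose the constant $y_0$ so that $\tanh Y$ has mean zero.

The three functions
\[
\tanh Y,\qquad\frac{\cos\Theta}{\cosh Y},\qquad\frac{\sin\Theta}{\cosh Y}
\]
have mean zero, and their squares add up to $1$. The forms $dY$ and $d\Theta$ are orthogonal, and each has squared length $2\pi\,\p_mY$. The sum of the Dirichlet energies of the three functions is therefore
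\[
4\pi\int_\De\p_m(\tanh Y)\,dx\le8\pi\,\p_{D_m}V.
\]
For the inequality, integrate along the chords parallel to $m$.

These functions are bounded, have finite energy, and are smooth away from finitely many submanifolds of real codimension two. So they lie in $W^{1,2}(M_\De)$. By Proposition~\ref{prop:pencil}(ii),
\[
\varepsilon\le\la_1\le8\pi n\,|m|_\De.
\]
Hence $\De$ is $\theta$-thick with $\theta=\max\{2,8\pi/\varepsilon\}$, and Proposition~\ref{prop:conormal} applies.
\end{proof}

Since the spectrum determines the dimension and the volume, toric K\"ahler manifolds with a given spectrum and a given second Betti number have only finitely many underlying toric varieties.

\begin{thebibliography}{FGIL}

\bibitem[Ab]{Ab} M. Abreu, K\"ahler geometry of toric manifolds in symplectic coordinates, {\it Fields Inst. Commun.} {\bf 35} (2003), 1--24.

\bibitem[BLY]{BLY} J.-P. Bourguignon, P. Li and S.-T. Yau, Upper bound for the first eigenvalue of algebraic submanifolds, {\it Comment. Math. Helv.} {\bf 69} (1994), 199--207.

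\bibitem[Ca]{Ca} J. W. S. Cassels, {\it An Introduction to the Geometry of Numbers}, Springer, 1959.

\bibitem[De]{De} T. Delzant, Hamiltoniens p\'eriodiques et images convexes de l'application moment, {\it Bull. Soc. Math. France} {\bf 116} (1988), 315--339.

\bibitem[Fa]{Fa} A. Fanoe, Toric structures on bundles of projective spaces, {\it J. Symplectic Geom.} {\bf 12} (2014).

\bibitem[FGIL]{FGIL} X. Fu, T. Gong, S. O. Ivanov and Y. Li, Cohomological non-rigidity of toric manifolds, arXiv:2609.39707.

\bibitem[Fu]{Fu} W. Fulton, {\it Introduction to Toric Varieties}, Princeton University Press, 1993.

\bibitem[KKP]{KKP} Y. Karshon, L. Kessler and M. Pinsonnault, A compact symplectic four-manifold admits only finitely many inequivalent toric actions, {\it J. Symplectic Geom.} {\bf 5} (2007), 139--166.

\bibitem[MS]{MS} M. Masuda and D. Y. Suh, Classification problems of toric manifolds via topology, {\it Contemp. Math.} {\bf 460} (2008), 273--286.

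\bibitem[Mc]{Mc} D. McDuff, The topology of toric symplectic manifolds, {\it Geom. Topol.} {\bf 15} (2011), 145--190; arXiv:1004.3227.

\bibitem[MT1]{MT1} D. McDuff and S. Tolman, Polytopes with mass linear functions, part I, {\it Int. Math. Res. Not.} (2010), 1506--1574; arXiv:0807.0900.

\bibitem[MT2]{MT2} D. McDuff and S. Tolman, Polytopes with mass linear functions II: the $4$-dimensional case, arXiv:1106.1623.

\bibitem[PT]{PT} M. Pabiniak and S. Tolman, Symplectic cohomological rigidity via toric degenerations, arXiv:2002.12434.

\bibitem[Ti]{Ti} V. A. Timorin, An analogue of the Hodge--Riemann relations for simple convex polytopes, {\it Russian Math. Surveys} {\bf 54} (1999), 381--426.

\end{thebibliography}

\end{document}
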